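\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\CC{\mathcal{C}}
\newcommand\EE{\mathcal{E}}
\newcommand\s{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\del{\partial}
\newcommand\CFKi{\mathit{CFK}^{\infty}}
\newcommand\spinc{\operatorname{spin}^c}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hedden's conjecture for nonzero even winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

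\begin{abstract}
We prove that a satellite operator of nonzero even winding number never induces a homomorphism of the smooth concordance group, nor of its subgroup of topologically slice knots. This confirms a conjecture of Hedden for these winding numbers. The proof uses the connected sum formula for knot Floer complexes to determine, up to a bounded error, the correction term $V_0$ of all multiples of an arbitrary knot.
\end{abstract}

\maketitle

\section{Introduction}

A pattern is an oriented knot $P$ in the solid torus, and its winding number is its class in $H_1(S^1\times D^2;\Z)=\Z$. Tying the solid torus into a knot $K$ produces the satellite $P(K)$. This operation descends to a self-map of the smooth concordance group $\CC$. Hedden conjectured that the only homomorphisms arising in this way are the zero map, the identity, and reversal; see \cite{Miller, LMP, JKM}.

The first general obstruction was found by Miller \cite{Miller}, using Casson--Gordon signatures. Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} then brought in the Heegaard Floer correction terms of cyclic branched covers. Their obstruction applies when the lifts of the meridian of the solid torus have pairwise linking numbers that are all of one sign and not all zero. Cahn and Kjuchukova \cite{CK} gave formulas for these linking numbers. Johanningsmeier, Kim and Miller \cite{JKM} proved the conjecture for even winding numbers not divisible by $8$, by verifying the sign condition in a two- or four-fold cover. In higher covers the sign condition is no longer automatic.

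In this paper we treat all nonzero even winding numbers. We write $O$ for the unknot.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern whose winding number is even and nonzero. Then $P\colon\CC\to\CC$ is not a homomorphism. In fact, there are knots $K$ and $J$ such that
\[
P(K\# J)\,\#\,P(O)\quad\text{is not concordant to}\quad P(K)\,\#\,P(J).
\]
The knots $K$ and $J$ can be chosen to be topologically slice. Alternatively, they can be chosen to be connected sums of torus knots $T_{p,p+1}$ and their mirrors.
\end{theorem}

This is a consequence of a criterion that involves no sign condition. Let $n>1$ be a prime power dividing the winding number, which may now be zero or odd. The meridian $\eta$ of the solid torus has $n$ lifts $\eta_1,\dots,\eta_n$ to the $n$-fold branched cover $\Sigma_n(P(O))$. Set
\[
\ell_n(P)=\sum_{j=2}^n\lk(\eta_1,\eta_j)\in\Q.
\]

\begin{theorem}\label{thm:criterion}
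If $\ell_n(P)\neq0$ for some prime power $n>1$ dividing the winding number of $P$, then the conclusions of Theorem~\ref{thm:main} hold for $P$.
\end{theorem}

Without the sign condition, we cannot determine the sign of the correction term of $\Sigma_n(P(K))$ for general $K$. We can only bound it in terms of the knot invariant $V_0$, with an error independent of $K$.

\begin{proposition}\label{prop:inequality}
Let $n>1$ be a prime power dividing the winding number of $P$. There is a constant $C$ such that, for every knot $K$ and every $\spinc$ structure $\s$ on $\Sigma_n(P(K))$,
\begin{align*}
d(\Sigma_n(P(K)),\s)&\leq -2V_0(K)+2(n-1)V_0(-K)+C&&\text{if }\ell_n(P)>0,\\
d(\Sigma_n(P(K)),\s)&\geq 2V_0(-K)-2(n-1)V_0(K)-C&&\text{if }\ell_n(P)<0.
\end{align*}
\end{proposition}

To exploit such weak bounds, we need to understand $V_0$ on large connected sums. A similar question is treated by Hendricks, Manolescu and Zemke \cite{HMZ}. The involutive correction terms are not additive, but their values on connected sums can be read off from a tensor product formula for the underlying complexes. In particular, \cite[Proposition 1.4]{HMZ} shows that the involutive correction terms of the multiples of $\Sigma(2,3,7)$ stay bounded. The reason is a telescoping chain that joins $x^{\otimes m}$ to $(\iota x)^{\otimes m}$ at a cost independent of $m$.

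We apply a similar telescoping chain to a sequence of cycles in the knot Floer complex, which are optimal for successive linear filtrations. This gives the following result, in which $mK$ is the connected sum of $m$ copies of $K$, and $\Upsilon$ is the invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}.

\begin{theorem}\label{thm:asymptotic}
For a knot $K$, let $v(K)=\max_{t\in[0,2]}\bigl(-\tfrac12\Upsilon_K(t)\bigr)$. There is a constant $c_K$ such that, for all $m\geq1$,
\[
m\,v(K)\leq V_0(mK)\leq m\,v(K)+c_K.
\]
\end{theorem}

Theorem~\ref{thm:asymptotic} can be compared with Stoffregen's theorem \cite[Theorem 1.3]{Stoffregen} that the invariants $\alpha,\beta,\gamma$ of the multiples of a three-manifold stay within a bounded distance of the Fr{\o}yshov invariant. There the limit is a homomorphism. Here it is the maximum of an infinite family of homomorphisms, and such a maximum has no additive approximation, even in a very crude sense.

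\begin{proposition}\label{prop:noapprox}
Let $H\subset\CC$ be either the subgroup of topologically slice knots or the subgroup generated by the knots $T_{p,p+1}$. Let $a>0$, $b\geq0$ and $c$ be real numbers. Then no homomorphism $\varphi\colon H\to\R$ satisfies
\[
\varphi(K)\leq -a\,V_0(K)+b\,V_0(-K)+c\quad\text{for all }K\in H.
\]
\end{proposition}

Propositions~\ref{prop:inequality} and \ref{prop:noapprox} together give Theorem~\ref{thm:criterion}. Theorem~\ref{thm:main} then follows from a parity argument.

\begin{remark}
We do not prove Hedden's conjecture in full. Our argument says nothing about winding numbers $\pm1$, or about patterns of zero or odd winding number for which every $\ell_n(P)$ vanishes. See Section~\ref{sec:odd}.
\end{remark}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:background} collects the facts we need about knot Floer complexes, correction terms and branched covers. Section~\ref{sec:sums} contains the proof of Theorem~\ref{thm:asymptotic}, and Section~\ref{sec:approx} that of Proposition~\ref{prop:noapprox}. The inequalities of Proposition~\ref{prop:inequality} are established in Section~\ref{sec:inequalities}. In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:criterion} and \ref{thm:main}. Section~\ref{sec:computations} gives two examples, and Section~\ref{sec:odd} discusses the remaining winding numbers.

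\section{Background}\label{sec:background}

Throughout, $\F=\Z/2$, and $-K$ denotes the reverse of the mirror of $K$.

\subsection{Knot Floer complexes}\label{sec:cfk}

The complex $\CFKi(K)$ of \cite{OSknots, Rasmussen} is graded, free and finitely generated over $\F[U,U^{-1}]$. Its homology is $\F[U,U^{-1}]$, generated in degree zero. It has a preferred $\F$-basis, in which each element has coordinates $(i,j)\in\Z^2$. The variable $U$ lowers both coordinates by one and the degree by two.

The basis elements that occur in a chain will be called its \emph{terms}. The differential increases neither coordinate. Thus, if all terms of $y$ satisfy $i\leq M$, then so do all terms of $\del y$, and similarly for $j$.

A \emph{generating cycle} is a cycle of degree zero that is nonzero in homology. There are finitely many generating cycles, and any two are homologous. In these terms,
\begin{equation}\label{eq:V0}
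V_0(K)=\min\{M\in\Z\mid\text{some generating cycle has all its terms in }\{i\leq M,\ j\leq M\}\}.
\end{equation}
For $t\in[0,1]$ and a chain $z$, let $|z|_t$ be the maximum of $(1-t)i+tj$ over the terms of $z$, with $|0|_t=-\infty$. Define
\[
u_K(t)=\min\{|z|_t\mid z\text{ is a generating cycle}\}.
\]
By Livingston's description of Upsilon \cite{Livingston}, we have $u_K(t)=-\frac12\Upsilon_K(2t)$. Hence $v(K)=\max u_K$. By \cite{OSS}, the assignment $K\mapsto u_K$ is a homomorphism from $\CC$ to the Banach space
\[
\EE=\{f\in C^0([0,1];\R)\mid f(0)=0,\ f(1-t)=f(t)\},
\]
which we equip with the supremum norm.

The connected sum formula \cite[Theorem 7.1]{OSknots} gives a filtered chain homotopy equivalence
\begin{equation}\label{eq:kunneth}
\CFKi(K\#J)\simeq\CFKi(K)\otimes_{\F[U,U^{-1}]}\CFKi(J).
\end{equation}
Coordinates add in the tensor product, so $|y\otimes z|_t\leq|y|_t+|z|_t$. A tensor product of generating cycles is a generating cycle.

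\subsection{Correction terms}

The correction term $d(Y,\s)$ of a $\spinc$ rational homology sphere is additive under connected sum and changes sign under orientation reversal \cite{OSabs}. Suppose that $X$ is a negative definite cobordism from $Y$ to $Y'$, that both ends are rational homology spheres, and that $b_1(X)=0$. By \cite[Section 9]{OSabs}, every $\spinc$ structure $\ft$ on $X$ satisfies
\begin{equation}\label{eq:definite}
d(Y',\ft|_{Y'})\geq d(Y,\ft|_Y)+\frac{c_1(\ft)^2+b_2(X)}{4}.
\end{equation}

The invariant $V_0$ is the first in a sequence $V_s(K)$ with $V_s-1\leq V_{s+1}\leq V_s$. For coprime $p,q>0$ and $0\leq k<p$, Ni and Wu \cite[Proposition 1.6]{NiWu} proved that
\[
d(S^3_{p/q}(K),k)=d(S^3_{p/q}(O),k)-2\max\bigl\{V_{\lfloor k/q\rfloor}(K),\,V_{\lfloor(p+q-1-k)/q\rfloor}(K)\bigr\}.
\]
We will use two consequences. For positive integers $N$ and $M$,
\begin{equation}\label{eq:niwu}
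d(S^3_N(K),k)\leq d(S^3_N(O),k)-2V_0(K)+2N,\qquad d(S^3_{-1/M}(K))=2V_0(-K).
\end{equation}

Let $n=p^r$ be a prime power. The branched cover $\Sigma_n(K)$ is a $\Z/p$-homology sphere. It carries a distinguished spin structure $\s_0$, and
\[
\delta_n(K)=d(\Sigma_n(K),\s_0)
\]
defines a homomorphism $\delta_n\colon\CC\to\Q$. Up to normalization, this is the invariant of Manolescu and Owens \cite{MO} for $n=2$, and of Jabuka \cite{Jabuka} in general.

\subsection{Satellites and branched covers}\label{sec:covers}

Let $E(K)$ be the exterior of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $Y$ be an oriented rational homology sphere containing a framed link $\eta_1,\dots,\eta_n$. We define $Y(K)$ by replacing a tubular neighborhood of each $\eta_k$ with a copy of $E(K)$. The gluing is compatible with the orientations of the manifolds, and it sends $\mu$ to the framing curve and $\lambda$ to a meridian of $\eta_k$.

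A Seifert surface for $K$ can be substituted for each meridional disk of $\eta_k$. It follows that $Y(K)$ is a rational homology sphere, and that curves outside the tubular neighborhoods have the same linking numbers in $Y(K)$ as in $Y$.

A pattern $P$ determines a link $P(O)\cup\eta\subset S^3$, in which $\eta$ is unknotted and $\lk(P(O),\eta)$ is the winding number $w$. Give $\eta$ the zero framing. Then $P(K)$ is the image of $P(O)$ in $S^3(K)\cong S^3$.

If $n$ is a prime power dividing $w$, the framed curve $\eta$ lifts to a framed link $\eta_1,\dots,\eta_n$ in $Y=\Sigma_n(P(O))$. The cover is trivial over $E(K)$, so
\begin{equation}\label{eq:cover}
\Sigma_n(P(K))=Y(K).
\end{equation}
Let $A$ be the linking matrix of this framed link. The preimage of a disk bounded by $\eta$ is a surface bounded by $\eta_1\cup\dots\cup\eta_n$, and it misses the framing curves. Hence each row of $A$ sums to zero, and
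\begin{equation}\label{eq:diagonal}
A_{11}=-\ell_n(P).
\end{equation}

\section{Correction terms of large connected sums}\label{sec:sums}

We now prove Theorem~\ref{thm:asymptotic}. The first step is a sufficient condition for bounding $V_0$.

\begin{lemma}\label{lem:splice}
Let $M$ be an integer, and let $Z,Z'$ be generating cycles in a knot Floer complex. Suppose that all terms of $Z$ have $i\leq M$ and all terms of $Z'$ have $j\leq M$. Suppose also that $Z+Z'=\del W$, where every term of $W$ has $\min(i,j)\leq M$. Then $V_0\leq M$.
\end{lemma}

\begin{proof}
Write $W=W'+W''$, where $W'$ consists of the terms with $i\leq M$. The terms of $W''$ then have $j\leq M$. The generating cycle
\[
Z+\del W'=Z'+\del W''
\]
has $i\leq M$ by the first expression, and $j\leq M$ by the second. The claim follows from \eqref{eq:V0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Write $v=v(K)$. If all terms of a generating cycle lie in $\{i\leq M,\ j\leq M\}$, then $|\cdot|_t$ is at most $M$ on that cycle, for every $t$. Therefore $V_0(mK)\geq\max u_{mK}=mv$.

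For the upper bound, let $z$ be a generating cycle of $\CFKi(K)$. The function $t\mapsto|z|_t$ is continuous and convex, so
\[
I_z=\{t\in[0,1]\mid |z|_t\leq v\}
\]
is a closed interval, possibly empty. These finitely many intervals cover $[0,1]$, by the definition of $v$. We can therefore choose $0=t_0<t_1<\dots<t_r=1$ and generating cycles $z_1,\dots,z_r$ such that $[t_{k-1},t_k]\subset I_{z_k}$.

For $1\leq k<r$, choose $y_k$ with $\del y_k=z_k+z_{k+1}$. Fix $c\geq0$ such that $|y_k|_{t_k}\leq v+c$ for all $k$. None of these choices depends on $m$.

By \eqref{eq:kunneth}, we may compute $V_0(mK)$ in the $m$-th tensor power of $\CFKi(K)$. There we form the chains
\[
W_k=\sum_{e=0}^{m-1}z_k^{\otimes e}\otimes y_k\otimes z_{k+1}^{\otimes(m-1-e)},
\]
as in the proof of \cite[Proposition 1.4]{HMZ}. Their boundaries telescope:
\[
\del W_k=z_k^{\otimes m}+z_{k+1}^{\otimes m}.
\]
Let $M=\lceil mv+c\rceil$. Since $t_k$ lies in both $I_{z_k}$ and $I_{z_{k+1}}$, and each summand of $W_k$ contains only one factor $y_k$, we have
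\[
|W_k|_{t_k}\leq(m-1)v+(v+c)\leq M.
\]
In particular, every term of $W_k$ has $\min(i,j)\leq M$.

Now take $Z=z_1^{\otimes m}$, $Z'=z_r^{\otimes m}$ and $W=\sum_kW_k$. We have $|Z|_0\leq mv\leq M$, $|Z'|_1\leq mv\leq M$, and $\del W=Z+Z'$. Lemma~\ref{lem:splice} gives $V_0(mK)\leq M\leq mv+c+1$.
\end{proof}

\section{Additive approximations}\label{sec:approx}

The goal of this section is Proposition~\ref{prop:noapprox}. Theorem~\ref{thm:asymptotic} converts it into a statement about the functions $u_K$, so we first show that there are enough of these.

\subsection{Density of Upsilon functions}

\begin{definition}
A subgroup $H\subset\CC$ is \emph{ample} if the rational span of $\{u_K\mid K\in H\}$ is dense in $\EE$.
\end{definition}

The next lemma is an instance of the classical M\"obius inversion of Fourier series.

\begin{lemma}\label{lem:mobius}
Let $S$ be the set of all positive integers, or the set of odd positive integers, and let
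\[
g_S(t)=\sum_{k\in S}\frac{1-\cos2\pi kt}{k^2}.
\]
Then the functions $g_S(pt)$, for integers $p\geq1$, span a dense subspace of $\EE$.
\end{lemma}

\begin{proof}
Let $\mathrm{m}$ be the M\"obius function. The set $S$ is closed under products and under passing to divisors. Hence, for every $q\geq1$,
\[
\sum_{e\in S}\frac{\mathrm{m}(e)}{e^2}\,g_S(eqt)
=\sum_{k\in S}\frac{1-\cos2\pi kqt}{k^2}\sum_{e\mid k}\mathrm{m}(e)
=1-\cos2\pi qt.
\]
All these series converge absolutely and uniformly. Thus the closed span contains each function $1-\cos2\pi qt$.

An element $f\in\EE$ extends to a continuous even function of period one. By Fej\'er's theorem, it is a uniform limit of cosine polynomials $f_k$. Since $f(0)=0$, it is also the limit of $f_k-f_k(0)$, and these are linear combinations of the functions $1-\cos2\pi qt$.
\end{proof}

\begin{lemma}\label{lem:torus}
The subgroup generated by the knots $T_{p,p+1}$ is ample.
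\end{lemma}

\begin{proof}
According to \cite[Proposition 6.3]{OSS}, for $t\in[k/p,(k+1)/p]$ we have
\[
2u_{T_{p,p+1}}(t)=k(k+1)+p(p-1-2k)t.
\]
Let $B$ be the function of period one that equals $t(1-t)$ on $[0,1]$. The formula above can be rewritten as
\[
2u_{T_{p,p+1}}(t)=p^2B(t)-B(pt).
\]
The closure of the rational span of these functions is a closed real subspace of $\EE$. Dividing by $p^2$ and letting $p\to\infty$, we see that it contains $B$. It therefore contains $B(pt)$ for every $p\geq1$.

The Fourier series of $B$ is $\pi^{-2}g_S$, where $S$ consists of all positive integers. So Lemma~\ref{lem:mobius} applies.
\end{proof}

\begin{lemma}\label{lem:topslice}
The subgroup of topologically slice knots is ample.
\end{lemma}

\begin{proof}
Let $D$ be the positive untwisted Whitehead double of $T_{2,3}$. It is topologically slice \cite{FQ}. Hence so are the knots
\[
J_1=D,\qquad J_p=D_{p,2p+1}\,\#\,{-T_{p,2p+1}}\quad(p\geq2),
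\]
where $D_{p,q}$ denotes the $(p,q)$-cable.

Recall that $K$ and $K'$ are $\nu^+$-equivalent if $V_0(K\#-K')=V_0(K'\#-K)=0$, and that such knots have the same Upsilon function \cite{Hom}. The complexes of $D$ and $T_{2,3}$ differ by an acyclic summand \cite[Proposition 6.1]{HKL}, so these two knots are $\nu^+$-equivalent. Cabling preserves $\nu^+$-equivalence \cite{KimPark}. In computing $u_{J_p}$, we may therefore replace $D$ with $T_{2,3}$.

Tange \cite{Tange} proved that if $L$ is an L-space knot of genus $g$ and $q\geq2gp$, then
\[
u_{L_{p,q}}(t)=u_L(pt)+u_{T_{p,q}}(t),
\]
where $u_L$ is extended with period one. For $L=T_{2,3}$, this extension is the function $\Lambda$ that measures the distance to the nearest integer. We conclude that $u_{J_p}(t)=\Lambda(pt)$ for all $p\geq1$.

The Fourier series of $\Lambda$ is $2\pi^{-2}g_S$, where $S$ consists of the odd positive integers. So Lemma~\ref{lem:mobius} applies again.
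\end{proof}

\subsection{Nonexistence of approximations}

\begin{proof}[Proof of Proposition~\ref{prop:noapprox}]
By Lemmas~\ref{lem:torus} and \ref{lem:topslice}, the subgroup $H$ is ample. Suppose that $\varphi$ exists. Apply its defining inequality to $mK$, divide by $m$, and let $m\to\infty$. Using Theorem~\ref{thm:asymptotic} for both $K$ and $-K$, we obtain
\begin{equation}\label{eq:stable}
\varphi(x)\leq-a\max u_x+b\max(-u_x)
\end{equation}
for all $x\in H$. Extend $\varphi$ and $u$ linearly to $H\otimes\Q$. Both sides of \eqref{eq:stable} are homogeneous under positive rational scalars, so it holds for all $x\in H\otimes\Q$.

Fix an integer $N>b/a$. Choose nonnegative functions $f_1,\dots,f_N\in\EE$ with pairwise disjoint supports, each with maximum $1$. Given $\varepsilon>0$, choose $x_k\in H\otimes\Q$ such that $\|u_{x_k}-f_k\|\leq\varepsilon$. Then \eqref{eq:stable} gives
\[
\varphi(x_k)\leq-a(1-\varepsilon)+b\varepsilon.
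\]

Let $x=x_1+\dots+x_N$. Because the supports of the $f_k$ are disjoint, $\max u_x\leq1+N\varepsilon$. Also $\max(-u_x)\geq0$, since $u_x(0)=0$. Applying \eqref{eq:stable} to $-x$ gives $-\varphi(x)\leq b(1+N\varepsilon)$. By additivity of $\varphi$,
\[
N\bigl(a(1-\varepsilon)-b\varepsilon\bigr)\leq b(1+N\varepsilon).
\]
Letting $\varepsilon\to0$ yields $Na\leq b$, contrary to the choice of $N$.
\end{proof}

\section{Inequalities}\label{sec:inequalities}

We work in the general setting of Section~\ref{sec:covers}. The cobordism below is obtained by attaching two-handles along curves in the gluing tori. This is a standard construction in the study of satellites; compare \cite{Gordon, HPC, LMP}. The point here is that only one diagonal entry of the linking matrix is constrained.

\begin{proposition}\label{prop:general}
Let $\eta_1,\dots,\eta_n$ be a framed link in a rational homology sphere $Y$, with linking matrix $A$. Suppose that $A_{11}<0$. Then there is a constant $C$ such that
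\[
d(Y(K),\s)\leq-2V_0(K)+2(n-1)V_0(-K)+C
\]
for every knot $K$ and every $\spinc$ structure $\s$ on $Y(K)$.
\end{proposition}

\begin{proof}
Choose a positive integer $N$ such that $A_{11}+1/N<0$. Then choose a positive integer $M$ such that
\[
A'=A+\diag(1/N,-M,\dots,-M)
\]
is negative definite. This is possible because the Schur complement of the upper left entry is a fixed matrix minus $M$ times the identity.

Let $T_k\subset Y(K)$ be the boundary of the $k$-th copy of $E(K)$. On it, take the simple closed curve $c_k=a_k\mu+b_k\lambda$, where
\[
(a_1,b_1)=(N,1),\qquad(a_k,b_k)=(1,-M)\quad\text{for }k\geq2.
\]
Let $X$ be the cobordism obtained from $Y(K)\times[0,1]$ by attaching a two-handle along each $c_k$, with the framing induced by $T_k$. We have $b_1(X)=0$ and $b_2(X)=n$.

We first identify the outgoing end $Y'$. Surgery on $c_k$ with this framing compresses $T_k$ to a separating sphere. Each side of the sphere is the punctured Dehn filling, along $c_k$, of the corresponding side of $T_k$. Hence
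\begin{equation}\label{eq:end}
Y'=Z\;\#\;S^3_N(K)\;\#\;\bigl(\#^{\,n-1}S^3_{-1/M}(K)\bigr).
\end{equation}
Here $Z$ is a Dehn filling of the exterior of $\eta_1\cup\dots\cup\eta_n$ in $Y$, and it does not depend on $K$.

Next we compute the intersection form. The cores of the handles give a basis $h_1,\dots,h_n$ of $H_2(X;\Q)\cong H_2(X,Y(K);\Q)$. In this basis, the form is the linking matrix $Q$ of the framed link $c_1,\dots,c_n$.

The curve $\lambda\subset T_k$ bounds a surface in the $k$-th copy of $E(K)$, and $\mu\subset T_k$ is the framing curve of $\eta_k$. It follows that $Q_{kl}=a_ka_lA_{kl}$ for $k\neq l$.

To find $Q_{kk}$, expand the linking number of $c_k$ with its push-off bilinearly. The term involving $\mu$ twice is $a_k^2A_{kk}$. The terms involving $\lambda$ are intersection numbers with a Seifert surface inside $E(K)$, so they are the same as in $S^3$, where they add up to $a_kb_k$. Thus $Q_{kk}=a_k^2A_{kk}+a_kb_k$, and
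\[
Q=\diag(a_1,\dots,a_n)\;A'\;\diag(a_1,\dots,a_n).
\]
This matrix is negative definite and independent of $K$. In particular $Y'$, and hence $Z$, is a rational homology sphere.

Since $H^3(X,Y(K);\Z)=0$, the structure $\s$ extends to a $\spinc$ structure $\ft$ on $X$. Changing $\ft$ by an element of $H^2(X,Y(K);\Z)\cong\Z^n$ preserves its restriction to $Y(K)$. It changes the rational numbers $\xi_k=\langle c_1(\ft),h_k\rangle$ by arbitrary even integers. We may therefore assume that $|\xi_k|\leq1$ for all $k$. Then
\[
c_1(\ft)^2=\xi^{T}Q^{-1}\xi\geq-C_1,
\]
where $C_1$ depends only on $Q$. By \eqref{eq:definite},
\[
d(Y(K),\s)\leq d(Y',\ft|_{Y'})+C_1/4.
\]

Finally, evaluate the right hand side using \eqref{eq:end} and \eqref{eq:niwu}. The manifolds $Z$ and $S^3_N(O)$ are independent of $K$ and have finitely many $\spinc$ structures, so they contribute a bounded amount. The summand $S^3_N(K)$ contributes at most $-2V_0(K)$ plus a constant. Each of the other $n-1$ summands contributes $2V_0(-K)$.
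\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inequality}]
If $\ell_n(P)>0$, then $A_{11}<0$ by \eqref{eq:diagonal}. The first inequality follows from \eqref{eq:cover} and Proposition~\ref{prop:general}.

If $\ell_n(P)<0$, reverse the orientation of $Y=\Sigma_n(P(O))$. This changes the sign of the linking matrix. The manifold $-Y(K)$ is obtained from $-Y$ by inserting copies of the exterior of the mirror of $K$. Since $V_0$ does not depend on the string orientation, Proposition~\ref{prop:general} gives
\[
-d(Y(K),\s)\leq-2V_0(-K)+2(n-1)V_0(K)+C.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the general criterion.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $H$ be one of the two subgroups in Proposition~\ref{prop:noapprox}. Suppose that $P(K\#J)\#P(O)$ is concordant to $P(K)\#P(J)$ for all $K,J\in H$. This would be the case if $P$ were a homomorphism. Then
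\[
\varphi(K)=\delta_n(P(K))-\delta_n(P(O))
\]
defines a homomorphism $H\to\Q$.

If $\ell_n(P)>0$, the first inequality of Proposition~\ref{prop:inequality} gives a constant $C'$ such that
\begin{equation}\label{eq:final}
\varphi(K)\leq-2V_0(K)+2(n-1)V_0(-K)+C'\quad\text{for all }K\in H.
\end{equation}
If $\ell_n(P)<0$, apply the second inequality to $-K$ and use $\varphi(-K)=-\varphi(K)$. This gives \eqref{eq:final} as well. In either case we have contradicted Proposition~\ref{prop:noapprox}.
\end{proof}

It remains to find a cover in which $\ell_n(P)\neq0$. Parity statements of the following kind underlie \cite{JKM}; see also \cite{CK}. Linking numbers in a $\Z/2$-homology sphere lie in the ring $\Z_{(2)}$ of fractions with odd denominator, so they can be reduced mod $2$.

\begin{lemma}\label{lem:involution}
Let $Y$ be a $\Z/2$-homology sphere, and let $\tau$ be a smooth involution of $Y$ whose fixed set is a knot $F$. If $\gamma\subset Y\setminus F$ is a knot disjoint from $\tau\gamma$, then
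\[
\lk(\gamma,\tau\gamma)\equiv\lk(\gamma,F)\pmod2.
\]
\end{lemma}

\begin{proof}
Choose an embedded surface $S$, possibly non-orientable, with boundary $\gamma$. Linking numbers with $\gamma$ are given mod $2$ by counting intersections with $S$.

Perturb $S$ so that it is transverse to $F$ and to $\tau\gamma$, and so that at each point of $S\cap F$ its tangent plane is not the $(-1)$-eigenspace of $d\tau$. Near such a point, $S$ and $\tau S$ meet transversely in an arc, on which $\tau$ acts by a reflection. Away from $F$ the involution is free, so a further perturbation makes $S$ transverse to $\tau S$ everywhere.

Now $S\cap\tau S$ is a compact $\tau$-invariant one-manifold. Its boundary consists of the sets $S\cap\tau\gamma$ and $\gamma\cap\tau S$, which $\tau$ interchanges. The fixed points of $\tau$ on it are the points of $S\cap F$. The quotient $(S\cap\tau S)/\tau$ is therefore a compact one-manifold with
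\[
\#(S\cap\tau\gamma)+\#(S\cap F)
\]
boundary points. This number must be even.
\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that the winding number $w$ of $P$ is even and nonzero, and let $n$ be the largest power of $2$ dividing $w$. Then $\ell_n(P)\equiv1\pmod2$.
\end{lemma}

\begin{proof}
The manifold $Y=\Sigma_n(P(O))$ is a $\Z/2$-homology sphere. Let $g$ generate the group of deck transformations, and let $F$ be the lift of $P(O)$. The lifts of $\eta$ are the curves $g^j\eta_1$ for $j\in\Z/n$.

For $j\neq0$, write $e_j=\lk(\eta_1,g^j\eta_1)\in\Z_{(2)}$. Applying $g^{-j}$ shows that $e_j=e_{-j}$. Hence
\[
\ell_n(P)=e_{n/2}+2\sum_{0<j<n/2}e_j\equiv e_{n/2}\pmod2.
\]

A Seifert surface for $P(O)$ lifts to a surface bounded by $F$. Its algebraic intersection number with $\eta_1\cup\dots\cup\eta_n$ is $w$. By symmetry, the numbers $\lk(\eta_k,F)$ are all equal, so $\lk(\eta_1,F)=w/n$, which is odd. Lemma~\ref{lem:involution}, applied to $\tau=g^{n/2}$ and $\gamma=\eta_1$, shows that $e_{n/2}\equiv1\pmod2$.
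\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the largest power of $2$ dividing the winding number. By Lemma~\ref{lem:parity}, we have $\ell_n(P)\neq0$. Theorem~\ref{thm:criterion} now gives the result.
\end{proof}

\begin{remark}
Under the hypothesis of Theorem~\ref{thm:criterion}, the failure of additivity is unbounded. Indeed, suppose that
\[
\delta_n(P(K\#J))-\delta_n(P(K))-\delta_n(P(J))
\]
were bounded for $K,J\in H$. Then $\varphi(K)=\lim_m\delta_n(P(mK))/m$ would be a homomorphism at bounded distance from $\delta_n\circ P$. It would satisfy \eqref{eq:final}, which is impossible.
\end{remark}

\section{Computations}\label{sec:computations}

The two examples below illustrate Theorem~\ref{thm:asymptotic} and Proposition~\ref{prop:inequality}. They are not needed for the proofs.

\begin{example}
We have $u_{T_{2,3}}(t)=\min(t,1-t)$, so $v(T_{2,3})=1/2$. This agrees with the familiar value $V_0(mT_{2,3})=\lceil m/2\rceil$.

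For an example with both signs, take $K=2T_{3,4}\#-5T_{2,3}$. On $[0,1/2]$ we have $u_{T_{3,4}}(t)=\min(3t,1)$, and hence $u_K(t)=\min(t,2-5t)$. Therefore
\[
V_0(mK)=m/3+O(1),\qquad V_0(-mK)=m/2+O(1).
\]
\end{example}

\begin{example}
For the $(2,1)$-cable pattern, the lifts of $\eta$ form a positive Hopf link in $\Sigma_2(P(O))=S^3$, so $\ell_2(P)=1$. In this case $\Sigma_2(P(K))$ is $+1$-surgery on $K\#K^r$, where $K^r$ is the reverse of $K$. Its correction term is $-2V_0(2K)$. Up to a constant, Proposition~\ref{prop:inequality} then reads
\[
V_0(K)\leq V_0(2K)+V_0(-K).
\]
This is the subadditivity of $V_0$, which follows from \eqref{eq:V0} and \eqref{eq:kunneth}.
\end{example}

\section{Odd winding numbers}\label{sec:odd}

When $n$ is odd, the linking numbers $e_j$ from the proof of Lemma~\ref{lem:parity} all come in equal pairs, and there is no parity reason for $\ell_n(P)$ to be nonzero. Theorem~\ref{thm:criterion} still goes beyond the sign condition of \cite{LMP}. For instance, when $n=5$ it applies whenever $e_1+e_2\neq0$, even if $e_1$ and $e_2$ have opposite signs.

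The method does have a real limitation. Mirroring a pattern changes the sign of $\ell_n$. The closure of the three-braid $\sigma_1\sigma_2^{-1}$ has winding number $3$ and is isotopic in the solid torus to its mirror, so it has $\ell_3=0$. For such patterns, the estimate of Section~\ref{sec:inequalities} is unavailable.

We do not know whether Theorem~\ref{thm:criterion} remains true if one assumes only that some linking number $\lk(\eta_1,\eta_j)$ is nonzero. When all of them vanish, it is natural to ask whether the higher Milnor invariants of the lifts can take their place.

\begin{thebibliography}{99}

\bibitem{CK} P. Cahn and A. Kjuchukova, \emph{Linking in cyclic branched covers and satellite (non)-homomorphisms}, preprint (2023).

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983).

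\bibitem{HKL} M. Hedden, S.-G. Kim and C. Livingston, \emph{Topologically slice knots of smooth concordance order two}, J. Differential Geom. \textbf{102} (2016).

\bibitem{HPC} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of infinite rank in the smooth concordance group}, Invent. Math. \textbf{225} (2021).

\bibitem{HMZ} K. Hendricks, C. Manolescu and I. Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018).

\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem{Jabuka} S. Jabuka, \emph{Concordance invariants from higher order covers}, Topology Appl. \textbf{159} (2012).

\bibitem{JKM} R. Johanningsmeier, H. Kim and A. N. Miller, \emph{A partial resolution of Hedden's conjecture on satellite homomorphisms}, preprint (2023).

\bibitem{KimPark} M. H. Kim and K. Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. \textbf{16} (2018).

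\bibitem{LMP} T. Lidman, A. N. Miller and J. Pinz\'on-Caicedo, \emph{Linking number obstructions to satellite homomorphisms}, preprint (2022).

\bibitem{Livingston} C. Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem{MO} C. Manolescu and B. Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007).

\bibitem{Miller} A. N. Miller, \emph{Homomorphism obstructions for satellite maps}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023).

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

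\bibitem{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{Rasmussen} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Stoffregen} M. Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. Lond. Math. Soc. \textbf{115} (2017).

\bibitem{Tange} M. Tange, \emph{Upsilon invariants of L-space cable knots}, Topology Appl. \textbf{324} (2023).

\end{thebibliography}

\end{document}
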